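\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}

\title{Heavy Quark Transport in Strongly Coupled Plasma\\ beyond the Classical String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The AdS/CFT results for heavy quark drag and diffusion, widely compared with heavy ion data, come from a classical string. We calculate their leading correction, of relative order $1/\sqrt\lambda$, which is due to quantum fluctuations of the superstring. The one-loop drag force is shown to be determined by an effective tension at the worldsheet horizon. At every velocity, $\sqrt\lambda$ in the classical force is replaced by $\sqrt\lambda-c$, where $c\approx3.627$ is given by explicit convergent series. The finite counterterms are fixed by matching to two exactly solvable problems. We finally obtain the next term in the strong coupling relation between viscosity and diffusion. At the couplings used in phenomenology the correction to the drag is comparable to the leading term.
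\end{abstract}

\section{Why go beyond the classical string?}

Shuryak~\cite{Shuryak} compared theories of quark-gluon plasma with RHIC data in the plane of two dimensionless numbers, the viscosity-to-entropy ratio $\eta/s$ and the heavy quark diffusion constant $2\pi TD$. He found that the curve of strongly coupled ${\cal N}=4$ supersymmetric Yang--Mills theory passes through the empirical region. That curve includes the $O(\lambda^{-3/2})$ correction to the viscosity, where $\lambda=g^2N_c$, but takes $D$ at leading order. To our knowledge the first correction to $D$ has remained unknown. The present situation is as follows.

\noindent
1. {\bf Classical string}: The drag force~\cite{drag} and the diffusion constant~\cite{CST} are
\be
\frac{dP}{dt}=-\frac\pi2\sqrt\lambda\,T^2\gamma v,\qquad D=\frac{2}{\pi T\sqrt\lambda},\qquad \gamma=\frac1{\sqrt{1-v^2}}.
\label{classical}
\ee
The whole distribution of the momentum transfer is now known~\cite{RSW}, also at leading order in $\lambda$.

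\noindent
2. {\bf Corrected background}: String corrections to the black brane give~\cite{visc}
\be
4\pi\eta/s=1+15\zeta(3)\lambda^{-3/2}+O(\lambda^{-5/2}).
\label{eta}
\ee
Their effect on the drag~\cite{VP} is likewise of relative order $\lambda^{-3/2}$.

\noindent
3. {\bf Worldsheet loops}: Fluctuations of the string are more important, being of relative order $\lambda^{-1/2}$. They were calculated for the static potential~\cite{CHR}. The work closest to ours is by Zhang, Hou and Ren~\cite{ZHR}, who found a factor $1-1.97/\sqrt\lambda$ for the parameter $\hat q$ defined by a lightlike Wilson loop. Both quantities are given by determinants on a spacelike surface. The drag is instead a real-time flux through a horizon.

\noindent
4. {\bf Other limits}: Diffusion is known at next-to-leading order in weak coupling~\cite{CHM}. It is known at all couplings for a quark accelerated in the vacuum~\cite{FGT}, where there is no plasma.

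In this paper we show that in the plasma
\be
\boxed{\ \frac{dP}{dt}=-\frac\pi2\,T^2\gamma v\left[\sqrt\lambda-c+O(\lambda^{-1/2})\right],\qquad c\approx3.627,\ }
\label{main}
\ee
with the same constant $c$ for all $v<1$. Its exact expression is given in (\ref{cexact}) and (\ref{ratio}). We work in the semiclassical expansion of the dual string, at $N_c=\infty$, for an infinitely heavy quark and at fixed $v$.

\section{Fluctuations of the trailing string}

We set the AdS radius and $\pi T$ to one. The string tension is $\sigma=\sqrt\lambda/2\pi$ and the metric is
\be
ds^2=-f(r)dt^2+r^2d\vec x^{\,2}+\frac{dr^2}{f(r)}+d\Omega_5^2,\qquad f(r)=r^2-r^{-2}.
\ee
The trailing string is $x=vt+X(r)$ with $X'=v/(r^4-1)$. Its induced metric has $h_{tt}=-(r^2/\gamma^2-r^{-2})$ and $\det h=-1/\gamma^2$. Put $r=\sqrt\gamma\rho$, remove the off-diagonal term by a shift of $t$, and rescale the time. Then
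\be
ds^2_{\rm ws}=-f(\rho)d\tau^2+\frac{d\rho^2}{f(\rho)},\qquad R=-f''=-2+\frac6{\rho^4}.
\label{ws}
\ee
This two-dimensional black hole, with its horizon at $r^2=\gamma$, does not depend on $v$~\cite{broad}.

{\bf The quadratic action} of the Green--Schwarz string is standard~\cite{DGT,FPGSV}. We need it also for nearby surfaces which do not solve the equations of motion. It is enough to consider surfaces in the totally geodesic $(t,x,r)$ slice, and their normal connection vanishes. Let $K^i_{ab}$ be the extrinsic curvature and $K^i$ its trace. The fields are:

\noindent
(i) five massless scalars, from $S^5$;

\noindent
(ii) three normal displacements $\phi_i$, whose mass matrix follows from the second variation of the area,
\be
M_{ij}=-K_{i\,ab}K_j^{ab}-h^{ab}{\cal R}_{aibj}+K_iK_j,
\ee
where ${\cal R}$ is the spacetime curvature;

\noindent
(iii) eight two-dimensional Majorana fermions of mass $\pm1$.

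\noindent
The fermion mass comes from the five-form, which in an orthonormal frame is the same as in $AdS_5\times S^5$. The extrinsic curvature enters the Dirac operator only through $\Gamma^aK^i_{ab}\Gamma^b\Gamma_i=K^i\Gamma_i$. A different parametrization of the fluctuations also adds only terms proportional to the equation of motion $K^i$. We will see that no such term contributes to the force.

{\bf A sum rule} of the kind used in~\cite{DGT,FPGSV} follows from the Gauss equation
\[
R={\cal R}_{ab}{}^{ab}+K^iK^i-K^i_{ab}K^{i\,ab}
\]
and the Einstein equation ${\cal R}_{\mu\nu}=-4g_{\mu\nu}$, which gives ${\cal R}_{ab}{}^{ab}+h^{ab}{\cal R}_{aibi}=-8$. On any surface, therefore,
\be
\tr M=R+8 .
\label{sumrule}
\ee

On the trailing string $M$ is diagonal by reflection symmetry. A translation transverse to the motion is a solution $\phi\propto\rho$ of $\nabla^2\phi=M_\perp\phi$. Hence two eigenvalues are $M_\perp=f'/\rho=2+2/\rho^4$. This is one third of (\ref{sumrule}), so the third eigenvalue is the same. The fluctuation operators are thus
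\be
\Delta_0=-\nabla^2,\qquad \Delta_B=-\nabla^2+\frac{R+8}3,\qquad
\Delta_F=-{\cal D}^2+1=-\nabla^2+\frac R4+1,
\label{ops}
\ee
where ${\cal D}$ is the two-dimensional Dirac operator.

All fields obey normalizable (Dirichlet) conditions at the boundary. As in the classical problem, we require the steady state to be regular on the future worldsheet horizon. The fluctuations are then in the Hartle--Hawking state of (\ref{ws}). Their correlators follow from the Euclidean cigar, whose time has period $\pi$.

\section{Drag force and the tension at the horizon}

The force on the quark is the flux of $x$-momentum along the string. In a steady state it is the same at every $r$. For classical fields it is a familiar step to evaluate such a flux at the horizon~\cite{drag,IL}. We now do so at one loop.

{\bf The momentum current} is found by the Noether method. Write the string as a stationary mean profile $x=vt+\bar X(r)$, which includes the quantum shift, plus normal fluctuations of zero mean. Displace the profile by $\xi(r)k$, with $k=\partial_x$, keeping the fluctuation fields fixed. Where $\xi$ is constant this is a symmetry, and the coefficient of $\xi'$ in the variation of the action is the flux. The induced metric changes by
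\be
\delta h_{ab}=k_a\partial_b\xi+k_b\partial_a\xi,\qquad k_a=r^2\partial_ax .
\ee

The mass matrix changes too. However, the three modes have the same operator, so $\langle\phi_i\phi_j\rangle\propto\delta_{ij}$, and only $\delta\,\tr M$ appears in the average. By (\ref{sumrule}) this is $\delta R$. Apart from the $K^i$ terms, the averaged variation of the quadratic action is therefore
\[
\tfrac12\int\sqrt{-h}\;t^{ab}\delta h_{ab},
\]
where $t^{ab}$ is the mean two-dimensional stress tensor of the free fields (\ref{ops}), including their coupling to $R$.

A term $K^iO_i$, with $O_i$ bilinear in the fluctuations, gives $V_i\,\delta K^i$ with $V_i=\langle O_i\rangle$. Up to a sign convention, $\delta K^i=\nabla^2(\xi k^i)-\xi\nabla^2k^i$, where $k^i$ is the normal part of $k$. Adding the classical action and integrating by parts, we obtain
\be
\frac{dP}{dt}=\sqrt{-h}\left[(-\sigma h^{rb}+t^{rb})k_b+h^{rr}(V_i\partial_rk^i-k^i\partial_rV_i)\right].
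\label{flux}
\ee

{\bf At the horizon} $h_{tt}=0$. This happens at $r^2=\gamma$ whatever $\bar X(r)$ is. There
\[
h^{rr}=0,\qquad h^{rt}=1/h_{tr},\qquad \sqrt{-h}=h_{tr}.
\]
The $V_i$ term vanishes, and $\sqrt{-h}\,h^{rb}k_b=k_t=\gamma v$. The unknown quantum shift of the profile has dropped out.

In Kruskal coordinates $(U,V)$ the Hartle--Hawking stress tensor is smooth and boost invariant. Its component $t_{VV}$ is then $U^2$ times a smooth function of $UV$, and vanishes on the horizon $U=0$. The null normal to the horizon is therefore an eigenvector of $t^{ab}$, so that $t^{rb}=\frac12t^a_a\,h^{rb}$. Restoring $T$,
\be
\frac{dP}{dt}=-(\sigma+\delta\sigma)(\pi T)^2\gamma v,\qquad
\delta\sigma=-\tfrac12\,t^a_a\big|_{\rho=1}.
\label{tension}
\ee
Neither (\ref{ws}) nor (\ref{ops}) contains $v$. Thus {\em the one-loop correction has exactly the classical velocity dependence}, and $c=-2\pi\delta\sigma$.

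{\bf The trace} follows from the Euclidean effective action. We use a common proper time cutoff $s_0$,
\be
\Gamma_1=-\frac12\int_{s_0}^\infty\frac{ds}s\left[3\Tr e^{-s\Delta_B}+5\Tr e^{-s\Delta_0}-4\Tr e^{-s\Delta_F}\right],
\label{Gamma}
\ee
and show in Section~\ref{match} that no finite counterterm has to be added. Under a local rescaling $\delta h_{ab}=2\nu h_{ab}$ one has $\delta\Gamma_1=-\int\sqrt h\,\nu\,t^a_a$. Inside the traces,
\[
\delta\Delta_0=-2\nu\Delta_0,\qquad
\delta\Delta_B=-2\nu\left(\Delta_B-\tfrac83\right)-\tfrac23\nabla^2\nu,\qquad
\delta\Delta_F=-2\nu(\Delta_F-1).
\]

The terms $-2\nu\Delta$ are total derivatives in $s$, and leave the diagonal heat kernels at $s_0$. For an operator $-\nabla^2+E$ this kernel is $(1/s_0+R/6-E)/4\pi$ per component. The first two terms cancel between bosons and fermions. The rest is the known~\cite{DGT,GT} combination
\[
\frac{-(R+8)+8(R/4+1)}{4\pi}=\frac R{4\pi}.
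\]
The other terms give the regulated propagators at coincident points, $\Phi_B=\Delta_B^{-1}(p,p)$ and $\Phi_F=\frac12\tr\Delta_F^{-1}(p,p)$. Altogether
\[
\delta\Gamma_1=\int\sqrt h\,\nu\left[8\Phi_B-\nabla^2\Phi_B-8\Phi_F-\frac R{4\pi}\right].
\]

At small geodesic distance $\ell$, write the two propagators as $(-\ln\ell^2+b_{B,F})/4\pi$. The cutoff removes the same short-time part from each, so $4\pi\Phi_{B,F}=b_{B,F}+\gamma_E-\ln4s_0$. It cancels in the result, which is
\be
2\pi\delta\sigma=\left[2(b_B-b_F)-\tfrac14\nabla^2b_B-\tfrac14R\right]_{\rm horizon}.
\label{master}
\ee

\section{Propagators at the horizon}

Only the lowest Matsubara modes survive at the tip of a cigar, as Candelas~\cite{Candelas} noticed for the Schwarzschild black hole. Because of the Laplacian in (\ref{master}) we need the boson modes $n=0,\pm1$, together with the fermion modes $n=\pm\frac12$. Their frequencies are $2n$.

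Introduce a complex coordinate $w$ such that $ds^2=e^{2\Omega}|dw|^2$ and $\Omega(0)=0$. Then $y=|w|$ obeys $dy/d\rho=2y/f$ and stays finite at the boundary. We also use $z=1/\rho$ and $\zeta=1-z$. At a small distance $\ell$ from the tip, $\zeta\simeq y^2\simeq\ell^2$ and $\sqrt f\simeq2\ell$.

{\bf The boson} mode $n=1$ obeys $\partial_\rho(f\partial_\rho\phi)=(4/f+2+2/\rho^4)\phi$. Substituting $\phi=\rho\,g_B(z)/2y$ gives
\be
z(1-z^4)g_B''-2(1-2z+z^4)g_B'-4g_B=0 .
\label{eqB}
\ee
The normalizable solution vanishes at $z=0$. Its expansion at the horizon defines a number $A_B$:
\be
g_B=1+\zeta(\ln\zeta-A_B)+\dots
\ee

In the coordinate $w$, the propagator inverts the flat operator $-\partial^2+e^{2\Omega}M_\perp$, whose potential is $4+O(y^2)$. It equals $\frac1{2\pi}\sum_ne^{in(\theta-\theta')}i_n(y_<)k_n(y_>)$, where
\begin{align*}
i_0&=1+y^2+\dots,& k_0&=(-\ln y+\tfrac12b_0)\,i_0+y^2+\dots,\\
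i_1&=y+\dots,& k_1&=\frac1{2y}+y\left(\ln y+\frac{1-A_B}2\right)+\dots
\end{align*}
and $b_0$ is the value of $b_B$ at the tip.

Subtract the flat propagator $K_0(2|w-w'|)/2\pi$. Its modes have the same expansions, with $\frac12b_0$ replaced by $-\gamma_E$ and $\frac12(1-A_B)$ replaced by $\gamma_E-\frac12$. The two potentials differ by $O(y^2)$, so through second order the difference of the propagators solves the homogeneous equation, and only $|n|\le1$ contribute. At coincident points the difference is
\[
\frac1{2\pi}\left[(\tfrac12b_0+\gamma_E)(1+2y^2)+2y^2(1-\tfrac12A_B-\gamma_E)\right]+o(y^2).
\]
Passing from $|w-w'|$ to the geodesic distance adds $2\Omega$ to $b_B$, and therefore
\[
b_B=b_0+2(b_0+2-A_B)y^2+2\Omega+o(y^2).
\]
Since $\nabla^2(2\Omega)=-R=-4$ at the tip, we find there
\be
\nabla^2b_B=8b_0-8A_B+12 .
\label{lap}
\ee

{\bf The fermion} propagator is $({\cal D}+1)^{-1}=(1-{\cal D})\Delta_F^{-1}$. With a source of definite chirality at the tip it consists of a single mode, of frequency 1. Its radial components $f^{-1/4}\chi_\pm$ obey
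\be
(f\partial_\rho+1)\chi_-+\sqrt f\,\chi_+=0,\qquad (f\partial_\rho-1)\chi_++\sqrt f\,\chi_-=0 .
\ee
Near the source the chirality-preserving component is $(-\ln\ell^2+b_F)/4\pi$ and the other one is $1/2\pi\ell$. Hence
\be
\chi_+/\chi_-\simeq\tfrac12\ell\,(-\ln\ell^2+b_F).
\label{chi}
\ee
The opposite chirality gives the same $b_F$, by reflection.

Put $\chi_-=y^{-1/2}u$. Then $\chi_+/\chi_-=-\sqrt f\,\partial_\rho\ln u$, and $f\partial_\rho^2u+(\frac12\partial_\rho f-2)\partial_\rho u=u$. With $u=\rho\,g_F(z)$ this becomes
\be
z(1-z^4)g_F''-(1-2z+z^4)g_F'-(2-z^3)g_F=0 .
\label{eqF}
\ee
The normalizable solution again vanishes at $z=0$, and defines $A_F$ by
\be
g_F=4+\zeta(\ln\zeta-A_F)+\dots
\ee
It gives $\partial_\rho\ln u\simeq\frac14(\ln\zeta+5-A_F)$. Comparing with (\ref{chi}), $b_F=A_F-5$ at the tip.

Now insert this and (\ref{lap}) in (\ref{master}):
\[
2\pi\delta\sigma=2(b_0-A_F+5)-(2b_0-2A_B+3)-1 .
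\]
The constant $b_0$ cancels, and
\be
c=2A_F-2A_B-6 .
\label{cexact}
\ee

{\bf The two constants} follow from series at the horizon. The operators in (\ref{eqB}) and (\ref{eqF}) map $\zeta^m$ to $\sum_{j=0}^4p_j(m)\zeta^{m-1+j}$, where
\[
\begin{array}{c|ccccc}
 &p_0&p_1&p_2&p_3&p_4\\ \hline
B&4m(m-1)&-10m^2+6m-4&10m^2+2m&-5m^2-3m&m^2+m\\
F&4m(m-1)&-10m^2+8m-1&10m^2-4m-3&-5m^2+m+3&m^2-1
\end{array}
\]
Write $g=(\ln\zeta-A)\sum\alpha_n\zeta^n+\sum\beta_n\zeta^n$. Here $\alpha_0=\beta_1=0$ and $\alpha_1=1$, while $\beta_0=1$ for the boson and $\beta_0=4$ for the fermion. Coefficients with negative index vanish. For $n\ge2$,
\be
\sum_jp_j(n-j)\alpha_{n-j}=0,\qquad
\sum_j\left[p_j(n-j)\beta_{n-j}+p_j'(n-j)\alpha_{n-j}\right]=0 .
\label{rec}
\ee
For example, $(\alpha_2,\alpha_3;\beta_2,\beta_3)$ is $(1,\frac56;\frac14,\frac5{36})$ for the boson and $(\frac38,\frac{17}{64};\frac{39}{16},\frac{317}{192})$ for the fermion.

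At $z=0$ the exponents are $(0,3)$ and $(0,2)$. No logarithms occur there, since $1-2z$ and $1-2z+O(z^2)$ solve the respective equations through the resonant order. All solutions are thus analytic at $z=0$, and the nearest singularities are $z=\pm i$. The series converge for $|\zeta|<\sqrt2$, a disc which includes the boundary $\zeta=1$. The condition that $g$ vanish there gives the exact formula
\be
A=\sum_{n\ge0}\beta_n\Big/\sum_{n\ge0}\alpha_n ,
\label{ratio}
\ee
with terms falling off roughly as $2^{-n/2}$. The sums up to $n=N$, worked out by hand from (\ref{rec}), are
\[
\begin{array}{c|ccc|ccc|c}
 &\multicolumn{3}{c|}{\text{boson}}&\multicolumn{3}{c|}{\text{fermion}}&\\
N&\sum\alpha_n&\sum\beta_n&A_B&\sum\alpha_n&\sum\beta_n&A_F&c\\ \hline
8&3.63560&0.98060&0.2697&1.93745&9.88753&5.1034&3.6673\\
12&3.44262&0.98495&0.2861&1.93030&9.84414&5.0998&3.6274\\
16&3.45724&0.99254&0.2871&1.93155&9.85193&5.1005&3.6269\\
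20&3.45395&0.99067&0.2868&1.93136&9.85072&5.1004&3.6272
\end{array}
\]
This is the value $c\approx3.627$ quoted in (\ref{main}).

\section{Counterterms and exactly solvable cases}
\label{match}

A finite answer may still depend on the regulator. Two covariant definitions of $\Gamma_1$ can differ by local terms of dimension two, with coefficients independent of the background. Among these, $\int\sqrt h\,R$ is topological, and $\int\sqrt h\,K^iK^i$ has no first variation on a solution. The term $K^i_{ab}K^{i\,ab}$ is eliminated by the Gauss equation. Terms built from the Ricci tensor and the five-form reduce to a constant, which is the same for the black brane and for $AdS_5\times S^5$. The ambiguity is therefore
\be
\int\sqrt h\,(a_1+a_2S),\qquad S=\tfrac12{\cal R}_{ab}{}^{ab},
\ee
where the $a_1$ term is absent in Ricci-flat backgrounds without flux. Two matching conditions fix it.

{\bf A flat direction} fixes $a_2$. Consider a radial string in the product of the four-dimensional Schwarzschild black hole and $\mathbb R^6$, moving slowly along a flat direction $x$. Let its end be far from the hole. In conformal gauge $x$ is a free field, and its ingoing and outgoing currents are separately conserved. The Hawking radiation is symmetric under a change of sign of the outgoing part of $x$, so it carries no mean current. The force is then $-\sigma v$, with no correction.

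Now apply our method to the same problem. Let $g_{ab}$ be the metric of the $(t,r)$ plane, so that $h_{ab}=g_{ab}+\partial_ax\,\partial_bx$. The fermions are massless, the sum rule is $\tr M=R$, and the total heat kernel coefficient is again $R/4\pi$. For the two angular modes ${\cal R}_{aibj}\propto g_{ab}$. Their $\sqrt h\,M$ is proportional to $\sqrt h\,h^{ab}g_{ab}$, which does not change at order $(\partial x)^2$. The whole variation of $\sqrt h\,R$ thus goes into the mass term of the $x$ mode. Also $S=\frac12R[g]\det g/\det h$. The steps leading to (\ref{master}) now give
\be
\delta\sigma=-\frac12\nabla^2\Phi_x-\frac R{8\pi}-\frac{a_2}2R .
\ee
The $x$ mode is massless at $v=0$. If the string ends at the conformal radius $y=Y$, the method of images gives $4\pi\Phi_x=2\Omega+2\ln(1-y^2/Y^2)+{\rm const}$. Hence
\be
\delta\sigma=\frac1{\pi Y^2}-\frac{a_2}2R .
\label{flat}
\ee
This must vanish as $Y\to\infty$. Since $R\ne0$ at the horizon, $a_2=0$.

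{\bf An accelerated quark} in the vacuum fixes $a_1$. Its transverse momentum diffusion at the Unruh temperature is exactly $16\pi^3BT^3$~\cite{FGT}. Here $B$ is the Bremsstrahlung function~\cite{CHMS},
\be
4\pi^2B=\frac{\sqrt\lambda\,I_2(\sqrt\lambda)}{I_1(\sqrt\lambda)}=\sqrt\lambda-\frac32+\dots
\ee
The friction is proportional to $B$, so we must have $2\pi\delta\sigma=-\frac32$.

In this case the worldsheet is $AdS_2$, with $f=\rho^2-1$ and $R=-2$. Equation (\ref{master}) applies to a slow transverse drift, and $b_B$, $b_F$ are constants. The boson propagator is $Q_1(\cosh\ell)/2\pi$, which gives $b_B=2\ln2-2$. The lowest fermion mode has frequency $\frac12$ and $u=1+\frac12(\rho-1)\ln\frac{\rho-1}{\rho+1}$, which gives $b_F=2\ln2-1$. Then
\[
2\pi\delta\sigma=-2+\tfrac12+2\pi a_1,
\]
and so $a_1=0$. This completes the derivation of (\ref{main}).

{\bf Two further checks} are not needed for the derivation. The first is the $AdS_2$ string in $AdS_4\times CP^3$. It has $\tr M=R+6$, and six of its eight fermions have unit mass~\cite{GT}. The coefficient 2 in (\ref{master}) becomes $\frac32$, so $2\pi\delta\sigma=-\frac32+\frac12=-1$. This agrees with the known expansion $4\pi^2B=\pi\sqrt{2\lambda}-1+\dots$ in ABJM theory~\cite{ABJM}.

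The second concerns the nonlocal bosonic term $1/\pi Y^2$ in (\ref{flat}), which no counterterm can adjust. Take a flat disc of radius $Y$ and use conformal gauge, in which one integrates over reparametrizations $\theta=\varphi+\epsilon(\varphi)$ of the boundary~\cite{Douglas}. The harmonic extension of boundary data $Ce^{in\theta}$, with $n>0$, has the action
\be
\pi\sigma|C|^2\sum_m|m|\,\big|(e^{in\theta})_m\big|^2
=\pi\sigma|C|^2\Big[n+2n^2\sum_{l\ge1}l\,|\epsilon_{n+l}|^2+O(\epsilon^3)\Big].
\label{douglas}
\ee
The circle itself has $n=1$ and $C=Y$, which gives $\langle|\epsilon_j|^2\rangle=1/[2\pi\sigma Y^2(j-1)]$. For a transverse displacement, the friction is the coefficient of $n$ in the average of (\ref{douglas}), continued to small $n$. The term $l=1$ contributes $n/\pi\sigma Y^2$ to the bracket, while the regulated remainder is $O(n^2)$. So $\delta\sigma=1/\pi Y^2$, as in (\ref{flat}).

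\section{Summary: diffusion and viscosity}

The Einstein relation turns the small-$v$ limit of (\ref{main}) into the momentum and spatial diffusion constants,
\be
\kappa=\pi T^3\left[\sqrt\lambda-3.627+O(\lambda^{-1/2})\right],\qquad
2\pi TD=\frac4{\sqrt\lambda}\left[1+\frac{3.627}{\sqrt\lambda}+O(\lambda^{-1})\right].
\ee
The shift of $\sqrt\lambda$ differs from the $3/2$ of the accelerated quark and from the $1.97$ reported for $\hat q$~\cite{ZHR}. It cannot be absorbed in a common redefinition of the coupling.

Let $d=2\pi TD$. Eliminating $\lambda$ with the help of (\ref{eta}), the strong coupling curve in the plane used in~\cite{Shuryak} is
\be
\frac{4\pi\eta}s=1+\frac{15\zeta(3)}{64}\,d^3\left[1-\frac{3c}4d+O(d^2)\right]
=1+0.282\,d^3-0.766\,d^4+O(d^5).
\ee
The classical string determines the $d^3$ term only. The new term moves the curve toward faster diffusion at a given viscosity.

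The correction to the drag is 36\% of the leading term at $\lambda=100$, and 84\% at the often used value $\lambda=6\pi$. Heavy ion data and lattice QCD indicate $d\approx1$--$5$ near $T_c$~\cite{RHIC}. The classical formula reaches $d\ge1$ only for $\lambda\le16$, where the correction exceeds 90\%. The passage of the classical curve through the empirical region is therefore outside the range in which the strong coupling expansion is controlled, and our two-term formula should not be extrapolated there either. The sign of the correction does show that a given $D$ corresponds to a larger coupling than (\ref{classical}) suggests.

We have not calculated the one-loop momentum broadening at $v\ne0$, which the Einstein relation does not determine. The next term in the drag needs two worldsheet loops, where even the $AdS_2$ problem is sensitive to the regulator~\cite{twoloop}.

\end{document}
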